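\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ASTf}{\mathtt{AST}_{\mathbf{f}}}
\newcommand{\ASTi}{\mathtt{AST}_{\mathbf{i}}}
\newcommand{\ASTs}{\mathtt{AST}_{s}}
\newcommand{\np}{\operatorname{np}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\half}{\tfrac12}

\title{From Termination to Almost-Sure Termination:\\
A Transfer Principle for Modularity in Probabilistic Term Rewriting}
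\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Termination of term rewriting has a large modularity theory, whereas the modularity results
for almost-sure termination (AST) have each required their own probabilistic proof.
We give a general principle that transfers such results from the ordinary to the probabilistic setting.
Call a decomposition of a system into subsystems \emph{robust} if termination of the parts implies
termination of the whole for every orthogonal rewrite system obtained by labeling function symbols.
This condition does not involve probabilities.
We prove that a decomposition of a linear probabilistic term rewrite system is robust if and only if
AST is modular for all its labeled versions. This covers all probabilistic string rewrite systems.
The same equivalence holds for innermost AST if the rules are left-linear, possibly duplicating,
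and the parts are overlay systems.
For these classes, every modularity criterion for termination that is insensitive to labels is therefore
a criterion for AST, and it only has to be proved for orthogonal systems.
We also obtain modularity of AST for hierarchical unions, a question raised by Kassing and Giesl,
and a reduction from full to innermost AST that allows overlapping rules.
\end{abstract}

\noindent\textbf{Keywords:} Probabilistic Programming, Term Rewriting, Almost-Sure Termination, Modularity

\section{Introduction}

Termination proofs for large term rewrite systems (TRSs) are usually assembled from proofs for smaller parts.
This is not always sound: even two terminating TRSs over disjoint signatures can have a non-terminating
union~\cite{Toy87}. But there are many positive results, for disjoint~\cite{Rus87,TKB95},
constructor-sharing~\cite{Gra95}, composable~\cite{Ohl95}, hierarchical~\cite{KR95},
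and commuting~\cite{BD86} systems. The dependency pair method rests on the same kind of
reasoning~\cite{AG00,GAO02}.

In a \emph{probabilistic} TRS (PTRS)~\cite{BG05,ADY20}, the right-hand side of a rule is chosen at random.
A PTRS is \emph{almost-surely terminating} (AST) if infinite evaluations have probability $0$,
however the redexes and rules are selected. The first modularity results for PTRSs are due to
Kassing and Giesl~\cite{KG25}. They show that innermost AST is modular for disjoint and for
constructor-sharing unions. For full rewriting, they derive the same for systems that are linear and
non-overlapping. They leave hierarchical unions for future work.

Their proofs adapt the classical arguments to the tree of all runs, which takes considerable effort.
There is also a basic obstacle. Classical proofs tend to start from a minimal infinite rewrite sequence,
but a PTRS that is not AST need not have a minimal witness~\cite[Sect.~4.1]{KG25}.
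So one might expect that every classical theorem has to be examined and proved again.

We show that for large classes of PTRSs this is unnecessary. Most classical criteria only concern the
shape of the rules. If a pair of systems is disjoint, constructor-sharing, or hierarchical, then it stays so
when each function symbol is split into many labeled variants. Our main result says that this invariance
is all that is needed:
\begin{quote}
\emph{For linear systems, a criterion that is invariant under labeling guarantees modularity of AST
if and only if it guarantees modularity of termination for orthogonal TRSs.}
\end{quote}
The classical theorem is used as a black box, so it does not matter how it was proved.

The idea is to apply the classical theorem to each infinite run separately. We give every symbol
created in the run its own label. This turns the steps of the run into the rules of a non-terminating
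orthogonal TRS, so one of its parts is non-terminating. The resulting infinite sequence is of no
immediate use. It may start in a term unrelated to the run, it may use the steps in a different order,
and it is chosen with knowledge of all future random outcomes. The core of the proof shows that
it can be replaced by a \emph{replay}, which follows the run step by step and never looks ahead.
There are only countably many replays, and AST of the parts makes each of them finite with probability $1$.

\subsection*{Contributions}
\begin{itemize}
\item We prove the transfer principle (Thm.~\ref{thm:transfer}), and the resulting exact characterization
 of label-invariant modularity (Thm.~\ref{thm:char}). It holds for full rewriting with linear rules, which may
 overlap arbitrarily, and for innermost rewriting with left-linear overlay systems, which may duplicate.
\item We show that the principle fails for full rewriting with duplicating rules, and that for innermost
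 rewriting neither left-linearity nor the overlay condition can be dropped
 (Counterex.~\ref{cex:dup}--\ref{cex:ll}).
\item We prove that AST is modular for proper extensions, the standard class of hierarchical unions.
 This holds for innermost rewriting with arbitrary finite PTRSs and for full rewriting with linear ones
 (Cor.~\ref{cor:hier}).
\item We reduce full AST of a finite linear PTRS to AST of the subsystems given by its call graph.
 To switch to innermost rewriting, only these subsystems have to be non-overlapping (Cor.~\ref{cor:scc}).
\end{itemize}

\subsection*{Structure}
Sections~\ref{sec:prelim} and~\ref{sec:ptrs} introduce ordinary and probabilistic rewriting.
We state the transfer principle in Section~\ref{sec:transfer} and prove it in Section~\ref{sec:proof}.
Section~\ref{sec:appl} contains the applications, Section~\ref{sec:related} discusses related work,
and Section~\ref{sec:concl} concludes.

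\section{Preliminaries}\label{sec:prelim}

We use the standard notions of term rewriting~\cite{BN98,Ter03}. Signatures, sets of variables, and
rewrite systems are countable and may be infinite. We write $t|_\pi$ for the subterm of $t$ at position
$\pi$, and $\pi\le\pi'$ if $\pi$ is a prefix of $\pi'$. A step is \emph{innermost} if all proper subterms of
its redex are normal forms. The letters $\mathbf f$ and $\mathbf i$ stand for full and innermost rewriting.
A symbol is \emph{defined} if it is the root of a left-hand side.

A TRS is \emph{left-linear} (\emph{right-linear}) if no variable occurs twice in a left-hand (right-hand)
side, and \emph{linear} if it is both. It is an \emph{overlay system} if no non-variable proper subterm of
a left-hand side unifies with a renamed left-hand side. It is \emph{non-overlapping} if, in addition, the
renamed left-hand sides of distinct rules do not unify. It is \emph{orthogonal} if it is left-linear and
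non-overlapping. We need O'Donnell's theorem and the erasure lemma.

\begin{thm}[Termination of Orthogonal TRSs {\cite{OD77}, \cite[Sect.~4.8]{Ter03}}]\label{thm:orth}
Let $\RR$ be an orthogonal TRS.
\begin{enumerate}
\item[(a)] If $\RR$ is innermost terminating, then it is terminating.
\item[(b)] Let $s\to_\RR t$ be a step with the rule $\ell\to r$ and the substitution $\theta$, where
 $x\theta$ is a normal form for each variable $x$ of $\ell$ that does not occur in $r$.
 If $t$ is terminating, then so is $s$.
\end{enumerate}
\end{thm}

By (a), a non-terminating orthogonal TRS has a non-terminating term whose proper subterms are all
normal forms. To find one, take a smallest term that starts an infinite innermost sequence, and follow
this sequence up to its first root step.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

A \emph{probabilistic rule} has the form $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where every $\ell\to r_j$ is a
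rewrite rule and the $p_j$ are positive and sum to $1$. We call the $r_j$ its \emph{outcomes}.
A PTRS $\PP$ is a set of such rules. Applying a rule to a redex $\ell\theta$ replaces it by $r_j\theta$
with probability $p_j$. The TRS $\np(\PP)$ consists of all rules $\ell\to r_j$. Linearity and normal forms
refer to $\np(\PP)$, whereas overlaps are taken between the rules of $\PP$. We identify the ordinary
rule $\ell\to r$ with $\ell\to\{1:r\}$.

A \emph{scheduler} consists of a start term and a partial function that selects the next position and
rule, given all previous steps and their outcomes. The run stops where this function is undefined.
For $s\in\{\mathbf f,\mathbf i\}$, a PTRS is $\ASTs$ if the run is finite with probability $1$ under
every scheduler that only selects $s$-steps. Schedulers correspond to the rewrite sequence trees
of~\cite{KG25}, so this is the notion used there. For a TRS, $\ASTf$ is termination and $\ASTi$ is
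innermost termination. We regard all subsystems of a PTRS over its whole signature. This does not
affect $\ASTs$~\cite[Sect.~7.3]{KG25}.

A step of $\np(\PP)$ with the rule $\ell\to r$ and the substitution $\theta$ is \emph{spare}~\cite{FG17}
if $x\theta$ is a normal form whenever $x$ occurs more than once in $r$.
All innermost steps are spare, and so are all steps of a right-linear system.

Our only probabilistic argument concerns the following notion.

\begin{defi}[Simulator]
Let $\sigma$ be a scheduler for $\PP$, let $\QQ\subseteq\PP$, and let $s\in\{\mathbf f,\mathbf i\}$.
An \emph{$s$-simulator for $\QQ$} observes the run of $\sigma$ and rewrites a term of its own by
$s$-steps of $\QQ$. Its start term is fixed, and its decisions are functions of what it has seen so far.
After $\sigma$ has selected its $n$-th step, but before the outcome is drawn, the simulator may make any
number of \emph{private} steps, whose outcomes are drawn independently. Then it may make one
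\emph{shared} step, which uses the rule selected by $\sigma$ and receives the same outcome as $\sigma$.
\end{defi}

\begin{lem}[Simulators Terminate]\label{lem:sim}
If $\QQ$ is $\ASTs$, then every $s$-simulator for $\QQ$ makes only finitely many steps with probability $1$.
\end{lem}

\begin{proof}
For $z=(z_n)_{n\ge1}\in[0,1)^{\mathbb N}$ we define a scheduler $\tau_z$ for $\QQ$.
It executes $\sigma$ and the simulator internally, and it issues the private and shared steps as its own.
If the $n$-th step of $\sigma$ is not shared, then $\tau_z$ reads its outcome off $z_n$, by dividing
$[0,1)$ into intervals according to the probabilities of the rule. If no further step will be issued,
then $\tau_z$ stops. For fixed $z$, all this depends only on the outcomes of the steps issued so far.
So $\tau_z$ is a scheduler, and it makes infinitely many steps with probability $0$.

Now choose the $z_n$ independently and uniformly. Then every outcome, shared or not, is drawn with the
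probabilities of its rule and independently of the past. Hence the steps of $\tau_z$ have the same
distribution as the steps of the simulator. The claim follows by integrating over $z$.
\end{proof}

\section{From Termination to Almost-Sure Termination}\label{sec:transfer}

\subsection{Robust Decompositions}

\begin{defi}[Decomposition, Modularity]
A \emph{decomposition} of a PTRS $\PP$ is a countable family $(\PP_i)_{i\in J}$ of subsets of $\PP$, its
\emph{parts}. A property is \emph{modular} for the decomposition if $\PP$ has the property whenever all
parts have it.
\end{defi}

The parts may intersect, and they need not cover $\PP$. The usual case is $\PP=\PP_1\cup\PP_2$.

A \emph{labeled symbol} $f^\lambda$ consists of a symbol $f$ and a label $\lambda$ from some countable set.
It has the same arity as $f$. For a term $t$ over labeled symbols, $\flat(t)$ results from erasing all labels.

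\begin{defi}[Labeled Version]
A \emph{labeled version} of $\PP$ is a PTRS $\QQ$ over labeled symbols, in which every rule
$\ell\to\{q_1:r_1,\dots,q_m:r_m\}$ is assigned an \emph{origin} $\rho\in\PP$ such that $\flat(\ell)$ is the
left-hand side of $\rho$ and every $\flat(r_j)$ is an outcome of $\rho$. The probabilities $q_j$ are arbitrary.
A decomposition $(\PP_i)_{i\in J}$ of $\PP$ induces the decomposition $(\QQ_i)_{i\in J}$ of $\QQ$, where
$\QQ_i$ consists of the rules with origin in $\PP_i$.
\end{defi}

So a rule of $\PP$ can have no labeled variant at all, or infinitely many.

\begin{defi}[Robustness]
A decomposition is \emph{robust} if termination is modular for each of its labeled versions that is an
orthogonal TRS.
\end{defi}

Robustness does not depend on the probabilities. It is inherited by labeled versions, since a pair of
labels can be regarded as one label. Note that $\PP$ itself may have arbitrary overlaps, while the systems to be
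checked are orthogonal. To prove robustness, one may therefore use confluence and innermost rewriting freely.

\begin{exa}
Let $\PP=\PP_1\cup\PP_2$, where no defined symbol of either part occurs in the other. Then every labeled
version has this property too. Innermost termination is modular for such constructor-sharing
unions~\cite{Gra95}, and by Thm.~\ref{thm:orth}(a) it coincides with termination for orthogonal TRSs.
So the decomposition is robust.
\end{exa}

\subsection{Limits of a Transfer}

We first show which restrictions are needed. For full rewriting, the system of~\cite[Sect.~4.1]{KG25} that
separates $\ASTi$ from $\ASTf$ also rules out duplication here.

\begin{cex}[Right-Linearity Cannot be Removed]\label{cex:dup}
Consider the union of
\[
\PP_1:\ \sy g\to\{\tfrac34:\sy d(\sy g),\ \tfrac14:\sy 0\}
\qquad\qquad
\PP_2:\ \sy d(x)\to\sy c(x,x).
\]
Both parts are $\ASTf$. The union is not, since applying the $\sy d$-rule immediately yields a branching
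process with mean $\frac32$. Nevertheless, termination is modular for every labeled version $\QQ$ that is
a TRS. Put $\sy g^\lambda\succ\sy g^\nu$ if $\QQ_1$ has a rule $\sy g^\lambda\to\sy d^\kappa(\sy g^\nu)$.
If $\QQ_1$ terminates, then $\succ$ is well founded. Extend it to a precedence with all variants of $\sy g$
above all variants of $\sy d$, and these above all other symbols. The recursive path order then orients $\QQ$.
\end{cex}

In innermost rewriting, duplication is harmless. The difficulty is that a part must normalize arguments that
the whole system would have evaluated with other rules. This can interfere with overlaps below the root,
and with non-left-linear rules.

\begin{cex}[The Overlay Condition Cannot be Removed]\label{cex:os}
Consider the linear TRSs
\[
\PP_1:\ \sy f(\sy k(y))\to\sy f(\sy k(\sy g)),\quad \sy k(\sy g)\to\sy e
\qquad\qquad
\PP_2:\ \sy g\to\sy c .
\]
Both are innermost terminating, but the union has the innermost cycle
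$\sy f(\sy k(\sy c))\to\sy f(\sy k(\sy g))\to\sy f(\sy k(\sy c))$. Still, the decomposition is robust.
An infinite sequence of a labeled version $\QQ$ has infinitely many $\sy f$-steps. As the number of
$\sy f$-symbols never grows, there are infinitely many $\sy f$-steps each of which consumes the $\sy f$ and
the $\sy k$ created by the previous one. Their rules alone admit an infinite sequence, so $\QQ_1$ does not terminate.
\end{cex}

\begin{cex}[Left-Linearity Cannot be Removed]\label{cex:ll}
Consider the overlay systems
\[
\PP_1:\ \sy f(x,x)\to\sy h(\sy g),\quad \sy h(y)\to\sy f(\sy k(y),\sy k(y)),\quad
\sy k(\sy g)\to\{\half:\sy a,\ \half:\sy b\}
\qquad\quad
\PP_2:\ \sy g\to\sy c .
\]
Both are $\ASTi$, because in $\PP_1$ the term $\sy h(\sy g)$ returns to itself only with probability $\half$.
The union has the innermost cycle
$\sy h(\sy g)\to\sy h(\sy c)\to\sy f(\sy k(\sy c),\sy k(\sy c))\to\sy h(\sy g)$.

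However, innermost termination is modular for every labeled version $\QQ$ that is a TRS.
An infinite innermost sequence of $\QQ$ contains infinitely many consecutive rounds
\[
\sy h^\alpha(\sy g^\lambda)\to^*\sy h^\alpha(w)\to\sy f^\varphi(\sy k^\kappa(w),\sy k^{\kappa'}(w))
\to^*\sy f^\varphi(v,v)\to\sy h^{\alpha'}(\sy g^{\lambda'}).
\]
If $w=\sy g^\lambda$, then this round is an innermost sequence of $\QQ_1$. Otherwise $w$ is a variant of
$\sy c$, which forces $\kappa=\kappa'$. Then $\QQ_1$ can keep $\sy g^\lambda$, normalize both copies of
$\sy k^\kappa(\sy g^\lambda)$ in the same way, and reach $\sy h^{\alpha'}(\sy g^{\lambda'})$ as well.
So $\QQ_1$ is not innermost terminating.
\end{cex}

\subsection{The Transfer Principle}

\begin{thm}[Transfer Principle]\label{thm:transfer}
Let $(\PP_i)_{i\in J}$ be a robust decomposition of a left-linear PTRS $\PP$.
\begin{enumerate}
\item[(a)] If all parts are $\ASTf$, then every scheduler for $\PP$ that only makes spare steps terminates
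 with probability $1$. In particular, if $\PP$ is linear, then $\ASTf$ is modular.
\item[(b)] If all parts are overlay systems, then $\ASTi$ is modular.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proof}. The theorem yields an exact characterization.

\begin{thm}[Characterization of Label-Invariant Modularity]\label{thm:char}
For a decomposition of a left-linear PTRS $\PP$, consider the following statements.
\begin{enumerate}
\item[(1)] The decomposition is robust.
\item[(2)] Termination is modular for every labeled version that is a TRS.
\item[(3)] $\ASTf$ is modular for every labeled version.
\item[(4)] Innermost termination is modular for every labeled version that is a TRS.
\item[(5)] $\ASTi$ is modular for every labeled version.
\end{enumerate}
If $\PP$ is linear, then (1), (2), and (3) are equivalent.
If all parts are overlay systems, then (1), (4), and (5) are equivalent.
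\end{thm}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ and $(5)\Rightarrow(4)$ are specializations.
Since subsystems of orthogonal TRSs are orthogonal, Thm.~\ref{thm:orth}(a) gives $(4)\Rightarrow(1)$.
Labeled versions inherit robustness, left- and right-linearity, and the overlay property of the parts.
So Thm.~\ref{thm:transfer} gives $(1)\Rightarrow(3)$ and $(1)\Rightarrow(5)$ under the respective assumptions.
\end{proof}

In particular, consider any class of decompositions of TRSs that is closed under taking labeled versions,
and suppose that termination or innermost termination is modular for its orthogonal members.
Then every decomposition of a PTRS whose image under $\np$ lies in this class is robust, and
Thm.~\ref{thm:transfer} applies. The classical criterion must be valid for infinite TRSs, as labeled versions
are infinite in general.

\section{Proof of the Transfer Principle}\label{sec:proof}

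In Sections~\ref{sec:names} and~\ref{sec:replay} there are no probabilities. We fix a left-linear PTRS $\PP$
and an infinite sequence $t_0\to t_1\to\cdots$ of spare $\np(\PP)$-steps. Step $n\ge1$ applies the rule
$\ell_n\to r_n$ at position $\pi_n$ with the substitution $\theta_n$.

\subsection{The Orthogonal TRS of a Run}\label{sec:names}

Give the function symbol at position $p$ of $t_0$ the label $(0,p)$, and the function symbol at position $p$
of $r_n$ the label $(n,p)$. We call these labeled symbols \emph{names}, and a name with label $(n,p)$ is
\emph{born} at step $n$. Symbols in the context and in the substitution of a step keep their labels.
By left-linearity, this yields a sequence $\hat t_0\to\hat t_1\to\cdots$ of labeled terms, in which step $n$
applies a labeled variant
\[
\rho_n:\quad \hat\ell_n\to\hat r_n
\]
of $\ell_n\to r_n$. All names in $\hat\ell_n$ are born before step $n$. The names in $\hat r_n$ are born at
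step $n$ and are pairwise different. Let $a_n$ be the root of $\hat\ell_n$, and let
$\hat\RR=\{\rho_n\mid n\ge1\}$. Then $\hat\RR$ is a non-terminating labeled version of $\PP$.

\begin{exa}\label{ex:running}
Consider the linear PTRS with the rules
\begin{align*}
\sy{gen}(x)&\to\{\half:\sy{gen}(\sy s(x)),\ \half:\sy{or}(\sy{walk}(x),\sy 0)\}
 &\sy{or}(x,y)&\to x\\
\sy{walk}(\sy s(x))&\to\{\half:\sy{walk}(x),\ \half:\sy{walk}(\sy s(\sy s(x)))\}
 &\sy{or}(x,y)&\to y
\end{align*}
and a sequence that starts with
$\sy{gen}(\sy 0)\to\sy{gen}(\sy s(\sy 0))\to\sy{or}(\sy{walk}(\sy s(\sy 0)),\sy 0)
\to\sy{walk}(\sy s(\sy 0))\to\sy{walk}(\sy s(\sy s(\sy 0)))$.
With abbreviated labels, the first rules of $\hat\RR$ are
\begin{align*}
\rho_1&:\ \sy{gen}^0(x)\to\sy{gen}^1(\sy s^1(x))
 &\rho_3&:\ \sy{or}^2(x,y)\to x\\
\rho_2&:\ \sy{gen}^1(x)\to\sy{or}^2(\sy{walk}^2(x),\sy 0^2)
 &\rho_4&:\ \sy{walk}^2(\sy s^1(x))\to\sy{walk}^4(\sy s^4(\sy s^{4'}(x))).
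\end{align*}
\end{exa}

We will have to rewrite arbitrary labeled terms with $\hat\RR$, not just the $\hat t_n$.
To control the order of such steps, we attach two deadlines to every position.

A variable $x$ of $\ell_n$ is \emph{retired} at step $n$ if it does not occur in $r_n$ or if $x\theta_n$ is a
normal form. As the step is spare, every other variable of $\ell_n$ occurs exactly once in $r_n$.
Each position $q$ of $t_{n-1}$ is of exactly one of the following kinds.
\begin{itemize}
\item It is \emph{outer} if it is not strictly below $\pi_n$. Its \emph{successor} in $t_n$ is $q$.
\item It is \emph{inspected} if $q=\pi_n.p$ for a non-variable position $p\ne\varepsilon$ of $\ell_n$.
 Its successor is $\pi_n$.
\item It is \emph{retired} if $q=\pi_n.p.p'$, where $\ell_n|_p$ is a retired variable. It has no successor.
\item It is \emph{moved} if $q=\pi_n.p.p'$, where $\ell_n|_p$ is a variable that is not retired.
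 Its successor is $\pi_n.p''.p'$, where $p''$ is the position of this variable in $r_n$.
\end{itemize}

\begin{defi}[Deadlines]
For a position $q$ of $t_k$, follow the successors of $q$ through the steps $k+1,k+2,\dots$.
Let $d(k,q)$ be the first step at which the position is inspected or retired, and let $e(k,q)$ be the step at
which it is retired. If there is no such step, the value is $\infty$. We write $D(k,q)=(d(k,q),e(k,q))$ and
compare such pairs componentwise.

If the name $\beta$ is born at step $k$ and has position $q$ in $\hat t_k$, then we put $D(\beta)=D(k,q)$, and
$D(\beta,j)=D(k,q.j)$ for each argument index $j$ of $\beta$. The components are again denoted by $d$ and $e$.
\end{defi}

Both components of $D(k,q)$ are greater than $k$. If $q$ is outer or moved at step $n$ and has the successor $q'$,
then $D(n-1,q)=D(n,q')$.

\begin{lem}[Properties of Deadlines]\label{lem:dead}
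For all $n\ge1$ and all names $\beta,\gamma$ the following holds.
\begin{enumerate}
\item[(a)] $e(\beta,j)\le e(\beta)$ for every argument index $j$.
\item[(b)] $D(a_n)=D(n,\pi_n)$. In particular, $d(a_n)>n$ and $e(a_n)>n$.
\item[(c)] If $\gamma$ is the $j$-th child of $\beta$ in $\hat\ell_n$, then $d(\gamma)\le n$ and $d(\beta,j)\le n$.
\item[(d)] If the variable $x$ is the $j$-th child of $\beta$ in $\hat\ell_n$, then
 $D(\beta,j)\le D(n,\pi_n.p)$ for every position $p$ of $x$ in $r_n$.
 If $x$ is retired at step $n$, then $e(\beta,j)\le n$.
\item[(e)] The name $a_n$ occurs in the left-hand sides of $\hat\RR$ only at the root of $\hat\ell_n$.
 Hence $\hat\RR$ is orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), consider positions $q\le q'$ of the same term. If $q$ is retired at the next step, then so is $q'$.
If neither is retired, then the successor of $q$ is a prefix of the successor of $q'$.
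So $q'$ is retired no later than $q$.

For the other parts, we show by induction on $k$ that every occurrence of a name $\beta$ at a position $q$
of $\hat t_k$ satisfies one of the following.
\begin{enumerate}
\item[(i)] It is the only occurrence of $\beta$ in $\hat t_k$, and we have $D(\beta)=D(k,q)$ and
 $D(\beta,j)=D(k,q.j)$ for all $j$.
\item[(ii)] The subterm $t_k|_q$ is a normal form, and all components of $D(\beta)$ and of the $D(\beta,j)$
 are at most $k$.
\end{enumerate}
Names born at step $k$ satisfy (i). Any other occurrence in $\hat t_k$ stems from an occurrence at some position
$q\ne\pi_k$ of $\hat t_{k-1}$ that is outer, moved, or retired. If (ii) held there, then step $k$ does not
change this normal subterm, so (ii) persists. Suppose that (i) held. If $q$ is outer or moved, then the
positions $q.j$ are of the same kind and remain its children, so (i) persists. If $q$ is retired, then so are the
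$q.j$, and all deadlines in question equal $k$. Since the occurrence survives, the retired variable occurs in
$r_k$, so it is bound to a normal form. Thus (ii) holds.

In both cases, we have $D(\beta)\le D(k,q)$ and $D(\beta,j)\le D(k,q.j)$. For $k=n-1$, this gives (c), because
the position of $\gamma$ is inspected at step $n$. It also gives (d). Indeed, if $x$ is not retired, then its
position is moved to $\pi_n.p$. If $x$ is retired, then $D(\beta,j)\le(n,n)\le D(n,\pi_n.p)$.

The occurrence of $a_n$ at $\pi_n$ in $\hat t_{n-1}$ is the root of a redex, so it satisfies (i).
As $\pi_n$ is outer, (b) follows. Moreover, step $n$ consumes the only occurrence of $a_n$.
So $a_n$ occurs neither below the root of $\hat\ell_n$ nor in any $\hat\ell_m$ with $m>n$. In particular, the
$a_n$ are pairwise different. If $a_n$ occurred below the root of $\hat\ell_m$ with $m<n$, then (c) would give
$d(a_n)\le m$, contradicting (b). This proves (e).
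\end{proof}

\subsection{Replays}\label{sec:replay}

\begin{defi}[Replay]
Let $I$ be a set of step numbers and let $u$ be a labeled term. The \emph{replay of $I$ from $u$} is the
sequence $s_0=u,s_1,s_2,\dots$ defined as follows. If $n\in I$ and $s_{n-1}$ contains a $\rho_n$-redex, then
$s_n$ results from contracting the leftmost one, and we say that step $n$ is \emph{replayed}.
Otherwise, $s_n=s_{n-1}$.
\end{defi}

A replay considers each rule only once, and in the order of the run. The next lemma shows that this
suffices to witness non-termination.

\begin{lem}[Replay Lemma]\label{lem:replay}
Let $\Sy=\{\rho_n\mid n\in I\}$ be non-terminating. Then there is a labeled term $u$ such that the replay of $I$
from $u$ replays infinitely many steps. If $t_0\to t_1\to\cdots$ is innermost, then all replayed steps are
innermost w.r.t.\ $\Sy$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dead}(e), $\Sy$ is orthogonal. So there is a term $u$ that is non-terminating w.r.t.\ $\Sy$
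and whose proper subterms are $\Sy$-normal forms. It is a $\rho_{n_0}$-redex for some $n_0\in I$, and $n_0$
is the first step that is replayed.

We call the symbol occurrences below the root of $u$, and all their later copies, \emph{old}.
The root of $u$ and the occurrences created by replayed steps, and their copies, are \emph{new}.
The subterm at an old occurrence is a subterm of an argument of $u$ and consists of old occurrences only.
Hence the root of every $\Sy$-redex is new, and so are all ancestors of a new occurrence.
We prove the following by induction on $n$.
\begin{enumerate}
\item[(A)] If a new occurrence of $\gamma$ is the $j$-th child of an occurrence of $\beta$ in $s_n$, then
 $D(\gamma)\le D(\beta,j)$.
\item[(B)] For every $m>n$, the name $a_m$ has at most one new occurrence in $s_n$.
\item[(C)] For every $k\in I$ with $k\le n$, the term $s_n$ contains no $\rho_k$-redex.
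\end{enumerate}
This is clear for $n=0$, and the induction step is immediate if step $n$ is not replayed.
So let step $n$ be replayed at position $q$ of $s_{n-1}$ with the substitution $\Theta$. We first show:
\begin{enumerate}
\item[(R)] If $x$ is retired at step $n$, then $x\Theta$ contains no new occurrence of any $a_m$ with $m\ge n$,
 and $x\Theta$ is an $\Sy$-normal form.
\end{enumerate}
Let $x$ be the $j$-th child of $\beta$ in $\hat\ell_n$, and suppose that $x\Theta$ contains a new occurrence of
$a_m$. All occurrences on the path from $\beta$ down to it are new. Applying (A) and Lemma~\ref{lem:dead}(a)
alternately along this path gives $e(a_m)\le e(\beta,j)$. By Lemma~\ref{lem:dead}(b) and (d), we obtain
$m<e(a_m)\le e(\beta,j)\le n$. This proves the first claim of (R). In particular, $x\Theta$ has no
$\rho_m$-redex with $m\in I$ and $m\ge n$. By (C), it has none with $m\in I$ and $m<n$ either.

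\smallskip\noindent\emph{Preservation of (A).}
Three kinds of parent--child pairs in $s_n$ are not inherited from $s_{n-1}$.
\begin{itemize}
\item Both $\beta$ and its $j$-th child $\gamma$ belong to $\hat r_n$. Then $D(\gamma)=D(\beta,j)$ by definition.
\item The parent $\beta$ belongs to $\hat r_n$, its $j$-th child there is a variable $x$ at position $p$, and
 $\gamma$ is the root of $x\Theta$ and new. Let $x$ be the $j'$-th child of $\delta$ in $\hat\ell_n$.
 By (A) and Lemma~\ref{lem:dead}(d),
 \[ D(\gamma)\le D(\delta,j')\le D(n,\pi_n.p)=D(\beta,j). \]
\item The child $\gamma$ is new and has position $q$. Its place as the $j$-th child of $\beta$ was held by $a_n$
 in $s_{n-1}$. So $D(n,\pi_n)=D(a_n)\le D(\beta,j)$ by Lemma~\ref{lem:dead}(b) and (A).
 If $r_n$ is not a variable, then $\gamma$ is the root of $\hat r_n$, and $D(\gamma)=D(n,\pi_n)$.
 If $r_n$ is a variable, then $D(\gamma)\le D(n,\pi_n)$ follows as in the second case, with $p=\varepsilon$.
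\end{itemize}

\noindent\emph{Preservation of (B).}
Only the bindings of retired variables can be duplicated. By (R), they contain no new occurrence of $a_m$ with
$m>n$. The names in $\hat r_n$ are pairwise different. They have no new occurrence in $s_{n-1}$, since all new
occurrences there carry names born before step $n$. (For the root $a_{n_0}$ of $u$, this follows from $n_0\le n$.)

\smallskip\noindent\emph{Preservation of (C).}
Suppose that $s_n$ contains a $\rho_k$-redex with $k\in I$ and $k\le n$. The names in $\hat\ell_k$ are born before
step $n$, so the pattern of this redex contains no symbol of $\hat r_n$. Thus each parent--child pair of the
pattern is inherited from $s_{n-1}$, with one possible exception: $r_n$ is a variable and the child has position
$q$. In that case, let it be the $j$-th child of $\beta$. Then Lemma~\ref{lem:dead}(b), (A) for $s_{n-1}$, and
Lemma~\ref{lem:dead}(c) give the contradiction
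\[ n<d(a_n)\le d(\beta,j)\le k\le n. \]
So the whole pattern was already present in $s_{n-1}$. By left-linearity, $s_{n-1}$ contained a $\rho_k$-redex
other than the contracted one. This contradicts (C) if $k<n$, and it contradicts (B) if $k=n$.

\smallskip
Now assume that only finitely many steps are replayed. Then the $s_n$ are eventually constant, and by (C) their
final value is an $\Sy$-normal form. Erased variables are retired, so by (R) every replayed step erases only
$\Sy$-normal forms. Applying Thm.~\ref{thm:orth}(b) backwards along these finitely many steps shows that $u$ is
terminating, a contradiction.

Finally, if $t_0\to t_1\to\cdots$ is innermost, then all variables of $\ell_n$ are retired at step $n$.
By (R), the replay binds them to $\Sy$-normal forms. By Lemma~\ref{lem:dead}(e), no name below the root of
$\hat\ell_n$ is the root of a redex. So the replayed steps are innermost.
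\end{proof}

\subsection{From Replays to Almost-Sure Termination}

\begin{proof}[Proof of Thm.~\ref{thm:transfer}]
Fix a scheduler $\sigma$ for $\PP$ that only makes spare steps in case (a), and only innermost steps in case (b).
We label its runs as in Section~\ref{sec:names}. For a run and $i\in J$, let $I_i$ be the set of steps that use a
rule of $\PP_i$.

Consider an infinite run. Its TRS $\hat\RR$ is a non-terminating labeled version of $\PP$, and it is orthogonal by
Lemma~\ref{lem:dead}(e). By robustness, there is an $i$ such that $\Sy=\{\rho_n\mid n\in I_i\}$ is
non-terminating. Let $u$ be the term given by Lemma~\ref{lem:replay}. We call $(i,u)$ a \emph{witness} for this run.

There are only countably many pairs $(i,u)$ of an index and a labeled term. For each of them, we define a
simulator for $\PP_i$, and we show that it makes infinitely many steps whenever $(i,u)$ is a witness for the run.
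By Lemma~\ref{lem:sim}, with probability $1$ all these simulators make only finitely many steps.
So with probability $1$ the run has no witness, which means that it is finite.

\smallskip\noindent\emph{Simulators for (a).}
The simulator maintains the replay $s_0,s_1,\dots$ of $I_i$ from $u$, and its own term is $\flat(s_n)$.
It shares exactly the replayed steps. This is permitted, because $s_{n-1}$, $\hat\ell_n$, and whether $n\in I_i$
are all known before the outcome of step $n$ is drawn. If $(i,u)$ is a witness, then infinitely many steps are shared.

\smallskip\noindent\emph{Simulators for (b).}
A step that is innermost w.r.t.\ $\Sy$ need not be innermost w.r.t.\ $\PP_i$. So besides the replay, the
simulator maintains an unlabeled term $v$, which is initially $\flat(u)$. Suppose that step $n$ is to be replayed at
position $q$. The simulator first normalizes the proper subterms of $v|_q$ by private innermost $\PP_i$-steps, selected
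in some fixed way. Then it shares step $n$ at position $q$ of $v$. If $q$ is not a position of $v$, or if the rule
does not match there, then it gives up and makes no further steps. This is an $\mathbf i$-simulator for $\PP_i$.

Let $(i,u)$ be a witness. It suffices to show that the simulator never gives up. Then either one of the
normalizations is infinite, or infinitely many steps are shared.

Call an unlabeled term \emph{opaque} if it is not an instance of a non-variable proper subterm of a left-hand side
of $\PP_i$. We maintain the following invariant for the current term $s$ of the replay:
\begin{quote}
There is a set $Z$ of pairwise parallel positions of $s$ such that $v$ results from $\flat(s)$ by replacing the
subterms at $Z$. For each $p\in Z$, the term $s|_p$ is an $\Sy$-normal form and $\flat(s|_p)$ is opaque.
\end{quote}
Initially, $Z=\varnothing$. The invariant has the following consequence.
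\begin{enumerate}
\item[$(*)$] Let $p$ be a position of $s$ that is not at or below a position of $Z$, and let $w$ be a non-variable
 subterm of a left-hand side of $\PP_i$. If $\flat(s|_p)$ is an instance of $w$, then so is $v|_p$.
\end{enumerate}
Indeed, at the non-variable positions of $w$ below its root, the subterms of $\flat(s|_p)$ are not opaque.
So all replacements in $\flat(s|_p)$ happen at or below variables of $w$, and $w$ is linear.

Now let step $n$ be replayed at position $q$ of $s$. Since $s|_q$ is an $\Sy$-redex, $q$ is not at or below a
position of $Z$, so $q$ is a position of $v$. Consider a private step at a position $p>q$.
If $p$ is at or below a position of $Z$, then the invariant is preserved. Otherwise, $p$ is a position of $s$.
The term $s|_p$ is an $\Sy$-normal form, because the replayed step is innermost by Lemma~\ref{lem:replay}.
Moreover, $\flat(s|_p)$ is opaque. For otherwise, by $(*)$ the redex $v|_p$ would be an instance of a non-variable
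proper subterm of a left-hand side, although $\PP_i$ is an overlay system. So the invariant is restored by adding $p$
to $Z$ and removing the positions below $p$.

After the normalization, $(*)$ with $w=\ell_n$ shows that the rule matches $v|_q$. So the step is shared.
Each position of $Z$ is parallel to $q$ or lies in the binding of a variable of $\ell_n$. Hence the step keeps, moves,
copies, or erases the replaced subterms in the same way in $s$ and in $v$, and the invariant is preserved.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Commuting Systems}

Our first application uses a classical theorem without looking at its proof.
Say that two terms \emph{overlap} if, after renaming their variables apart, one of them unifies with a non-variable
subterm of the other. Let $\RR_1$ be left-linear and $\RR_2$ be right-linear, and suppose that no left-hand side
of $\RR_1$ overlaps a right-hand side of $\RR_2$. Then $\RR_1\cup\RR_2$ terminates if $\RR_1$ and $\RR_2$ do~\cite{BD86}.
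Labeling cannot create overlaps, so Thm.~\ref{thm:transfer}(a) yields the following result.
Here the two parts may share defined symbols.

\begin{cor}[Modularity of $\ASTf$ for Commuting Systems]
Let $\PP_1$ and $\PP_2$ be linear PTRSs such that no left-hand side of $\PP_1$ overlaps an outcome of $\PP_2$.
Then $\PP_1\cup\PP_2$ is $\ASTf$ iff both $\PP_1$ and $\PP_2$ are.
\end{cor}

\subsection{Decomposition Along the Call Graph}

From now on, $\PP$ is finite. We use the estimated dependency graph and the usable rules of~\cite{AG00} in the
following form.

\begin{defi}[Call Graph]
A \emph{call} is a pair $(\rho,w)$ of a rule $\rho\in\PP$ and a subterm $w$ of an outcome of $\rho$ whose root is defined.
The term $\Cp(w)$ results from $w$ by replacing all variable occurrences and all maximal proper subterms with
defined root by distinct fresh variables. The \emph{call graph} has an edge from $(\rho,w)$ to $(\rho',w')$ if
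$\Cp(w)$ unifies with the left-hand side of $\rho'$. An \emph{SCC} is a strongly connected component with at least one edge.

Let $\UU(w)$ be the least set of rules that contains all rules for $f$ whenever $f$ occurs below the root of $w$ or in
an outcome of a rule of $\UU(w)$. For an SCC $C$, let
\[ \PP_C=\bigcup_{(\rho,w)\in C}\bigl(\{\rho\}\cup\UU(w)\bigr). \]
\end{defi}

The next lemma is the usual chain argument for innermost rewriting~\cite{AG00}.

\begin{lem}[Chains]\label{lem:chain}
Let $\QQ$ be $\PP$ or a labeled version of $\PP$, and consider an infinite innermost sequence of $\np(\QQ)$.
Then there are an SCC $C$ and steps $n_1<n_2<\cdots$ with the following properties for all $j$.
\begin{itemize}
\item The root symbol of the redex of step $n_{j+1}$ is created by step $n_j$.
\item Between these two steps, no step takes place at or above this symbol.
\item Step $n_j$ and all intermediate steps below this symbol use rules of $\PP_C$ or rules with origin in $\PP_C$.
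\end{itemize}
\end{lem}

\begin{proof}
The arguments of an innermost redex are normal forms, and normal subterms never change. So a symbol occurrence that
is contracted at some time is never below an earlier contracted redex. In particular, it is never copied.
The start term is finite and each step creates finitely many symbols. By K\"onig's lemma, there are steps
$n_1<n_2<\cdots$ with the first property, and we have just seen that the second one follows.

Let $w_j$ be the subterm of the right-hand side of step $n_j$ at the symbol in question, without labels.
The variables of $w_j$ are bound to normal forms. So each intermediate step below this symbol contracts a symbol from
below the root of $w_j$ or a symbol created by an earlier such step. Its rule, or the origin of its rule, is therefore in
$\UU(w_j)$. Without labels, the redex of step $n_{j+1}$ is an instance of $\Cp(w_j)$.
So we obtain an infinite path in the finite call graph. After dropping finitely many $n_j$, it stays in one SCC.
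\end{proof}

\begin{thm}[Modularity Along the Call Graph]\label{thm:calls}
Let $(\PP_i)_{i\in J}$ be a decomposition of a finite PTRS $\PP$ such that every $\PP_C$ is contained in some part.
\begin{enumerate}
\item[(a)] The decomposition is robust. Hence $\ASTf$ is modular if $\PP$ is linear.
\item[(b)] $\ASTi$ is modular, without any restriction on $\PP$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\QQ$ be a labeled version that is a non-terminating orthogonal TRS. By Thm.~\ref{thm:orth}(a), it has an infinite
innermost sequence. Apply Lemma~\ref{lem:chain} and let $\PP_C\subseteq\PP_i$. Starting from the redex of step $n_1$,
the steps $n_j$ and the intermediate steps of the lemma form an infinite sequence of $\QQ_i$.

(b) For left-linear overlay systems, this follows from (a) and Thm.~\ref{thm:transfer}(b). In general we use a simpler kind
of simulator. Fix an innermost scheduler and label its runs as before. If a variable occurs several times in $\ell_n$,
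we take the labels of its binding from the leftmost occurrence. As in the proof of Lemma~\ref{lem:chain}, the name $a_m$
occurs at most once in each $\hat t_k$, and it does not occur in a redex contracted before step $m$.

The simulator for $(i,u)$ maintains a labeled term $s$, initially $u$, and its own term is $\flat(s)$.
It shares step $n$ if the rule is in $\PP_i$ and the \emph{entire} labeled redex $\hat t_{n-1}|_{\pi_n}$ is a subterm of $s$.
It then replaces the leftmost such subterm by $\hat t_n|_{\pi_n}$. These steps are innermost w.r.t.\ $\PP$, and
thus w.r.t.\ $\PP_i$. If all parts are $\ASTi$, then by Lemma~\ref{lem:sim}, with probability $1$ all these countably many
simulators make only finitely many steps.

For an infinite run, apply Lemma~\ref{lem:chain}, let $\PP_C\subseteq\PP_i$, and let $u$ be the labeled redex of step $n_1$.
Then $n_1$ is the first shared step. Each name is created at most once, and shared steps only copy parts of redexes of the run.
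So for $m>n_1$, the name $a_m$ occurs at most once in $s$ before step $m$.

We claim that after each step $k$ with $n_j\le k<n_{j+1}$, the term $s$ contains the subterm of $\hat t_k$ with root
$a_{n_{j+1}}$. This holds directly after step $n_j$ has been shared. A step of the run inside this subterm uses a rule of $\PP_C$.
It is shared at the corresponding position, since its root name is unique in $s$. Any other step before $n_{j+1}$ is parallel to
this subterm in the run. Its redex neither contains $a_{n_{j+1}}$ nor occurs in this subterm, so it can only be shared at a
parallel position of $s$. This proves the claim, and step $n_{j+1}$ is then shared as well.
So this simulator makes infinitely many steps. Hence infinite runs have probability $0$.
\end{proof}

Kassing and Giesl proved that $\ASTi$ and $\ASTf$ coincide for linear non-overlapping PTRSs~\cite[Sect.~4.1]{KG25}.
Since subsystems of an $\ASTf$ system are $\ASTf$, the absence of overlaps can now be checked locally.

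\begin{cor}[From Innermost to Full Rewriting with Overlaps]\label{cor:scc}
A finite linear PTRS $\PP$ is $\ASTf$ iff all $\PP_C$ are $\ASTf$.
If all $\PP_C$ are non-overlapping, then $\PP$ is $\ASTf$ iff all $\PP_C$ are $\ASTi$.
\end{cor}

\begin{exa}
The PTRS of Ex.~\ref{ex:running} is overlapping. It has two SCCs, whose subsystems consist of only the $\sy{gen}$-rule and
only the $\sy{walk}$-rule. Under innermost rewriting, the first one repeats a coin flip and the second one is a symmetric random
walk. So the whole PTRS is $\ASTf$.
\end{exa}

\subsection{Hierarchical Unions}

Two PTRSs $\PP_1$ and $\PP_2$ form a \emph{hierarchical union} if no defined symbol of $\PP_2$ occurs in $\PP_1$.
Some restriction is needed even without probabilities, as shown by $\{\sy a\to\sy b\}$ and
$\{\sy f(\sy b)\to\sy f(\sy a)\}$. We use Krishna Rao's condition~\cite{KR95}, which forbids using $\PP_1$ to compute
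the arguments of recursive calls of $\PP_2$.

Let $\sqsupseteq$ be the least quasi-order with $f\sqsupseteq g$ whenever $g$ occurs in an outcome of a rule for $f$.
A symbol $f$ \emph{depends on} $\PP_1$ if $f\sqsupseteq g$ for some defined symbol $g$ of $\PP_1$.
In a hierarchical union, $\PP_2$ is a \emph{proper extension} of $\PP_1$ if the following holds for every rule of $\PP_2$ with
left-hand side $\ell$ and every non-variable subterm $w$ of one of its outcomes: if $\rt(w)\sqsupseteq\rt(\ell)$, then no symbol
below the root of $w$ depends on $\PP_1$. This includes all disjoint and all constructor-sharing unions.

\begin{cor}[Modularity for Hierarchical Unions]\label{cor:hier}
Let $\PP_1$ and $\PP_2$ be finite, and let $\PP_2$ be a proper extension of $\PP_1$.
\begin{enumerate}
\item[(a)] If $\PP_1$ and $\PP_2$ are $\ASTi$, then so is $\PP_1\cup\PP_2$.
\item[(b)] If both are linear, then $\PP_1\cup\PP_2$ is $\ASTf$ iff $\PP_1$ and $\PP_2$ are $\ASTf$.
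\end{enumerate}
\end{cor}

\begin{proof}
Let $C$ be an SCC of the union. If one of its calls belongs to a rule of $\PP_1$, then $\PP_C\subseteq\PP_1$, because no defined
symbol of $\PP_2$ occurs in $\PP_1$. Otherwise, consider a call $(\rho,w)\in C$, where $\rho\in\PP_2$ has the left-hand side $\ell$.
The call lies on a cycle, so $\rt(w)\sqsupseteq\rt(\ell)$. Hence no symbol below the root of $w$ depends on $\PP_1$, and thus
$\UU(w)\subseteq\PP_2$. So in this case $\PP_C\subseteq\PP_2$. Now apply Thm.~\ref{thm:calls}.
\end{proof}

Right-linearity is needed in (b), since the $\sy g$-rule of Counterex.~\ref{cex:dup} is a proper extension of the $\sy d$-rule.

\section{Related Work on Modular Termination Proofs}\label{sec:related}

The closest work is~\cite{KG25}. For finite systems, Cor.~\ref{cor:hier} extends its modularity theorems for AST from
constructor-sharing to hierarchical unions, and it removes the assumption of non-overlapping rules for full rewriting.
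That paper also studies finite expected runtime, to which our principle does not extend. Indeed, it gives a constructor-sharing
union of orthogonal systems whose parts have bounded expected innermost runtime, while the union does
not~\cite[Sect.~7.2]{KG25}. This decomposition is robust.

Annotated dependency pairs provide modular proofs of innermost AST~\cite{KDG24} and of full AST~\cite{KG24}, see also~\cite{KG25b}.
These frameworks have dependency graph processors, and Thm.~\ref{thm:calls}(b) is close to the combination of the dependency graph
and usable rules processors for innermost rewriting. The framework for full AST does not need left-linearity, so it also
treats systems outside the scope of Thm.~\ref{thm:transfer}. There, each processor has its own probabilistic soundness proof.
In contrast, Thm.~\ref{thm:transfer} applies to all label-invariant criteria at once. The derivation of Krishna Rao's criterion
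from the dependency graph follows the non-probabilistic argument in~\cite{GAO02}.

Labeling symbols by their origin is an old technique. It underlies L\'evy's labeled reductions~\cite{Lev78}, and reading a
computation as a conflict-free system of events is familiar from the unfolding of Petri nets~\cite{NPW81}.
Semantic labeling~\cite{Zan95} also splits symbols into variants, with the aim of simplifying a termination proof.
In the probabilistic $\lambda$-calculus, Kenyon-Roberts and Ong~\cite{KO21} index samples by positions in order to compare
reduction strategies. We are not aware of earlier uses of labelings to derive probabilistic modularity theorems from ordinary ones.

\section{Conclusion}\label{sec:concl}

We showed that for linear PTRSs, the label-invariant modularity criteria for AST are exactly those for termination of
orthogonal TRSs. The same holds for innermost AST of left-linear overlay systems. So for these classes, such a criterion
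never needs a probabilistic proof of its own. Along the way, we obtained modularity for hierarchical unions and a reduction from
full to innermost AST for systems with overlaps. Three questions remain open:
\begin{itemize}
\item Does the equivalence of (2) and (3) in Thm.~\ref{thm:char} hold for non-duplicating systems that are not left-linear?
\item Does the equivalence of (4) and (5) hold for all left-linear systems? Counterex.~\ref{cex:os} only separates (1) from (4).
\item Which non-probabilistic condition characterizes label-invariant modularity of finite expected runtime?
\end{itemize}

\end{document}
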